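\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}


\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\Fp}{\bbF_p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wK}{\widetilde K_0}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sw}{Sw}

\begin{document}

\title{Free Cells and an Action of $S_5$ on a Homotopy Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hambleton, Pamuk and Yal\c c\i n that
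$S_5$ acts, with cyclic $2$-groups as isotropy, on a finite complex
$X\simeq S^n$. The singular set is written down explicitly, and all other cells
are free. We also show that such an action exists exactly when $24$ divides
$n+1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A classical way to build an action of a finite group $G$ on a complex is to
prescribe the points with non-trivial isotropy, and then to remove unwanted
homology by attaching free cells. This method was used by Swan \cite{swan-per}
for free actions, and was extended by Oliver \cite{oliver}, Oliver-Petrie
\cite{oliver-petrie} and tom Dieck-Petrie \cite{dieck-petrie}, among others.

The \emph{rank} of $G$ is the maximum of the ranks of its elementary abelian
subgroups. By \cite{swan-per}, each group of rank 1 acts freely on some finite
complex with the homotopy type of a sphere. For the next case, the results of
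Adem-Smith \cite{adem-smith} on products of spheres suggested the following.

\begin{question}
Which groups of rank 2 act on a finite complex $X\simeq S^n$ so that every
isotropy subgroup has rank at most 1?
\end{question}

The symmetric group $S_5$ has no linear action of this kind. The purpose of this
paper is to give a direct proof of the main theorem of \cite{hpy}, which provides
a non-linear one.

\begin{thma}[Hambleton-Pamuk-Yal\c c\i n]
Let $G=S_5$. There is a finite $G$-CW complex $X$, homotopy equivalent to a
sphere, such that every subgroup $H\leq G$ with $X^H\neq\emptyset$ is a cyclic
$2$-group.
\end{thma}

In \cite{hpy}, chain complexes over the orbit category are constructed at each
prime, glued by algebraic Postnikov systems, made free, and finally realized by a
space. Hambleton and Yal\c c\i n later gave two more proofs, as part of results on
much larger classes of groups (see the survey \cite{hy-survey}). The proof in
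\cite{hy-rankone} combines the methods of \cite{hpy} with equivariant spherical
fibrations. The proof in \cite{hy-primepower}, which builds on work of Petrie and
tom Dieck, is the closest to ours. It first produces an infinite $G$-complex
$E\simeq S^n$, as an equivariant fibration over a contractible complex obtained
from \cite{hpy}. It then applies the surgery of \cite{oliver-petrie}, one fixed
set at a time, to a map into $E$ from linear spheres induced from the Sylow
subgroups.

We use these induced spheres too, but we need no space to map them to. For a
subgroup $P\leq G$ and a $P$-space $Y$, let $\Sing_P Y$ be the set of points fixed
by some non-trivial element of $P$.

\begin{thmb}
Let $G\neq 1$ be a finite group, and let $Y$ be a finite $G$-CW complex of
dimension $d\geq 2$. Suppose that for each prime $p$ dividing $|G|$ there are a
$p$-Sylow subgroup $P$ and a $P$-invariant subcomplex $\Sigma_p\subseteq Y$,
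homeomorphic to $S^d$, such that
\begin{enumerate}
\item[(i)] $P$ preserves the orientation of $\Sigma_p$, and
\item[(ii)] the inclusion $\Sing_P\Sigma_p\subseteq\Sing_P Y$ is an
$\Fp$-homology isomorphism.
\end{enumerate}
Then, for some $r\geq 1$, a $G$-CW complex $X\simeq S^{r(d+1)-1}$ can be obtained
by attaching finitely many free cells to the $r$-fold join $Y^{*r}$.
\end{thmb}

To prove this, we make $Y$ highly connected with free cells and consider its top
homology $L$. Each sphere $\Sigma_p$ gives a $P$-fixed class in $L$. Summing
tensor powers of these classes over cosets gives a $G$-fixed class in a tensor
power of $L$, and the quotient by this class is projective (Proposition
\ref{prop:transfer}). This one calculation passes from the Sylow subgroups to $G$
and also assembles the primes. Orbit categories, equivariant fibrations and
periodic resolutions are not used. Apart from elementary topology, the proof of
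Theorem A quotes only two standard results about projective $\bZ G$-modules,
Theorems \ref{thm:rim} and \ref{thm:swan}.

For $G=S_5$, the singular set of $Y$ has one component for each involution. It
consists of fifteen circles and ten copies of a mapping torus of a self-map of the
circle. As in \cite{hpy}, the model at the prime $2$ comes from rotations of the
$2$-sphere.

The dimension obtained in \cite{hpy} is $n=47$. Together with known facts about
class groups, our construction determines all the possible dimensions.

\begin{thmc}
A complex $X\simeq S^n$ as in Theorem A exists if and only if
$n\equiv 23 \pmod{24}$.
\end{thmc}

Sections \ref{sect:lattices} and \ref{sect:finiteness} contain the algebra.
Theorem B is proved in Section \ref{sect:thmB} and Theorem A in Section
\ref{sect:thmA}. Section \ref{sect:thmC}, on Theorem C, is a supplement on which
nothing else depends.

All modules are finitely generated, and a \emph{lattice} is a $\bZ G$-module that
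is free over $\bZ$. Tensor products and joins carry the diagonal action. Attaching
a \emph{free cell} means attaching $G\times D^i$ along a $G$-map.

\section{Lattices over group rings}
\label{sect:lattices}

Let $G\neq 1$ be a finite group. We will recognize projective modules by the
following criterion (see \cite{rim} or \cite[Chap.~IX, Theorems 6 and 7]{serre}).

\begin{theorem}[Nakayama, Rim]\label{thm:rim}
A lattice $Q$ is projective over $\bZ G$ if, for each prime $p$ dividing $|G|$,
the module $Q/pQ$ is free over $\Fp P$ for some $p$-Sylow subgroup $P$.
\end{theorem}

\begin{definition}\label{def:sylow-trivial}
A lattice $L$ is \emph{Sylow-trivial} if, for each prime $p$ dividing $|G|$, there
are a $p$-Sylow subgroup $P$ and an element $x\in L^P$, with non-zero image
$\bar x\in L/pL$, such that
$$L/pL=\Fp\bar x\oplus F$$
for some free $\Fp P$-submodule $F$.
\end{definition}

The name is borrowed from the theory of endotrivial modules. Over a field, the
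Green correspondence shows that a Sylow-trivial module has a tensor power which is
trivial up to projective summands (see \cite{cmn}, \cite{grodal}). The next result
is an integral version of that fact, with a direct proof.

\begin{proposition}\label{prop:transfer}
Let $L$ be a Sylow-trivial lattice, and let $e\geq 1$ be a multiple of $p-1$ for
every prime $p$ dividing $|G|$. Then $L^{\otimes e}\cong\bZ\oplus Q$, where $G$
acts trivially on $\bZ$ and $Q$ is projective.
\end{proposition}

\begin{proof}
Put $M=L^{\otimes e}$. Fix $p$, and take $P$, $x$ and $F$ as in Definition
\ref{def:sylow-trivial}. Let $f\colon L/pL\to\Fp$ be the $P$-invariant linear form
with kernel $F$ and $f(\bar x)=1$, and let
$$\varphi_p=f^{\otimes e}\colon M/pM\to\Fp .$$
On expanding $(\Fp\bar x\oplus F)^{\otimes e}$, we see that $\ker\varphi_p$ is a
direct sum of tensor products, each having a factor $F$. So $\ker\varphi_p$ is
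free over $\Fp P$.

Consider the $G$-fixed element
$$y_p=\sum_{gP\in G/P}(gx)^{\otimes e}\in M,
\qquad\text{for which}\qquad
\varphi_p(\bar y_p)=\sum_{gP\in G/P}f(g\bar x)^e .$$
The terms of the second sum are constant on the $P$-orbits in $G/P$. Orbits of
length greater than one contribute zero in $\Fp$, so only the cosets with
$g\in N_G(P)$ remain. For such $g$ we claim that $f(g\bar x)\neq 0$. If not, then
$g\bar x$ is a $P$-fixed element of the free module $F$, so $g\bar x=\nu v$ with
$\nu=\sum_{h\in P}h$ and $v\in F$. Since $g$ commutes with $\nu$, this gives the
contradiction
$$1=f(\bar x)=f(\nu g^{-1}v)=|P|\,f(g^{-1}v)=0 .$$
As $p-1$ divides $e$, each remaining term equals $1$, and therefore
$$\varphi_p(\bar y_p)=|N_G(P):P|\neq 0\quad\text{in }\Fp .$$

Now let $m$ be the product of the primes dividing $|G|$. The element
$\sum_p (m/p)\,y_p$ has non-zero value under every $\varphi_p$. Write it as an
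integer multiple of an indivisible element $y\in M$. Then $y$ is $G$-fixed, and
$\varphi_p(\bar y)\neq 0$ for all $p$. Hence $Q=M/\bZ y$ is a lattice with
$Q/pQ\cong\ker\varphi_p$ over $\Fp P$. By Theorem \ref{thm:rim}, $Q$ is
projective, and so $M\cong\bZ\oplus Q$.
\end{proof}

\section{The finiteness obstruction}
\label{sect:finiteness}

A further tensor power turns the projective summand into a stably free one.
Geometrically this amounts to taking joins, which is also how the finiteness
obstruction is removed in \cite[\S 7]{hpy}, following Swan. We use two results
from \cite[\S\S 7--9]{swan-ind}.

\begin{theorem}[Swan]\label{thm:swan}
Let $G$ be a finite group.
\begin{enumerate}
\item[(i)] Every projective $\bZ G$-module embeds in a free module, with finite
index prime to any prescribed positive integer.
\item[(ii)] The group $\wK(\bZ G)$ of projective modules modulo free modules is
finite.
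\end{enumerate}
\end{theorem}

The following lemma is in Oliver-Segev \cite[Proposition C.3]{oliver-segev}. We
include a proof.

\begin{lemma}\label{lem:product}
If $Q$ and $Q'$ are projective $\bZ G$-modules, then $Q\otimes Q'$ is stably free.
\end{lemma}

\begin{proof}
Choose embeddings $Q\subseteq F$ and $Q'\subseteq F'$ in free modules, with
coprime finite indices. The inclusions give a sequence
$$0\to Q\otimes Q'\to(Q\otimes F')\oplus(F\otimes Q')\to F\otimes F'\to 0,$$
with maps $a\mapsto(a,a)$ and $(a,b)\mapsto a-b$. It is exact, because after
localizing at any prime we have $Q=F$ or $Q'=F'$. The last two modules are free,
since the tensor product of a free module with a lattice is free.
\end{proof}

\begin{proposition}\label{prop:finiteness}
If $L$ is a Sylow-trivial lattice, then there are an integer $r\geq 1$ and free
$\bZ G$-modules $F$, $F'$ such that $L^{\otimes r}\oplus F\cong\bZ\oplus F'$.
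\end{proposition}

\begin{proof}
Write $L^{\otimes e}\cong\bZ\oplus Q$ as in Proposition \ref{prop:transfer}, and
let $h$ be the order of $\wK(\bZ G)$. Then
$$L^{\otimes eh}\cong\bZ\oplus Q^{\oplus h}\oplus
\bigoplus_{j=2}^{h}\bigl(Q^{\otimes j}\bigr)^{\oplus\binom hj}.$$
The module $Q^{\oplus h}$ is stably free by the choice of $h$, and the later
summands are stably free by Lemma \ref{lem:product}.
\end{proof}

\section{The proof of Theorem B}
\label{sect:thmB}

Let $Y$ be as in Theorem B. We attach free $1$-cells to make $Y$ connected, and
then free cells of dimensions $2,\dots,d$ to kill $\pi_1,\dots,\pi_{d-1}$ in turn.
Finitely many cells suffice, since the first non-zero homotopy group of a finite
connected complex is finitely generated. The result is a finite,
$(d-1)$-connected $G$-CW complex $Z$ of dimension $d$. Let $L=H_d(Z;\bZ)$. This is
a lattice, and $L/pL=H_d(Z;\Fp)$.

\begin{lemma}\label{lem:top-homology}
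The lattice $L$ is Sylow-trivial.
\end{lemma}

\begin{proof}
We use the standard argument for projectivity of a top homology group (compare
\cite[\S 4]{hy-primepower}). Fix $p$, write $\Sigma=\Sigma_p$, and let $x\in L$ be
the image of the fundamental class of $\Sigma$. By condition (i), $x$ is
$P$-fixed. For the rest of the proof we take coefficients in $\Fp$.

Both $Z$ and $\Sigma$ are $d$-dimensional and $(d-1)$-connected. So
$H_i(Z,\Sigma)=0$ for $i\neq d$, and there is an exact sequence of
$\Fp P$-modules
$$0\to\Fp\xrightarrow{\ 1\mapsto\bar x\ }L/pL\to H_d(Z,\Sigma)\to 0 .$$
It is enough to show that $H_d(Z,\Sigma)$ is free, for then the sequence splits.

Let $A=\Sing_P Z=\Sing_P Y$. By excision and condition (ii),
$$H_*(\Sigma\cup A,\Sigma)\cong H_*(A,A\cap\Sigma)=0 .$$
Thus $H_*(Z,\Sigma)\cong H_*(Z,\Sigma\cup A)$, and the cellular chains
$C_i=C_i(Z,\Sigma\cup A)$ form an exact sequence
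$$0\to H_d(Z,\Sigma)\to C_d\to\dots\to C_0\to 0 .$$
Each $C_i$ is free over $\Fp P$, because $P$ acts freely outside $A$. Splitting
the sequence from the right shows that $H_d(Z,\Sigma)$ is projective. Since
$\Fp P$ is a local ring, it is free.
\end{proof}

\begin{lemma}\label{lem:realization}
Suppose that $L^{\otimes r}\oplus F\cong\bZ\oplus F'$, with $r\geq 1$ and $F$,
$F'$ free, and let $n=r(d+1)-1$. Then a $G$-CW complex $X\simeq S^n$ can be
obtained by attaching finitely many free cells to $Y^{*r}$.
\end{lemma}

\begin{proof}
The isotropy group of a point in a join is the intersection of the isotropy groups
of its coordinates of non-zero weight. Hence all cells of $Z^{*r}$ outside
$Y^{*r}$ are free. Since $Z$ is homotopy equivalent to a wedge of $d$-spheres, the
$n$-dimensional complex $Z^{*r}$ is $(n-1)$-connected. The K\"unneth formula for
joins gives $H_n(Z^{*r};\bZ)\cong L^{\otimes r}$ as $\bZ G$-modules.

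For each basis element of $F$, attach a free $n$-cell to $Z^{*r}$ by the map
$(g,s)\mapsto gv$, where $v$ is a vertex. This gives an $(n-1)$-connected complex
$W$ of dimension $n$ with
$$\pi_n(W)\cong H_n(W;\bZ)\cong L^{\otimes r}\oplus F\cong\bZ\oplus F' .$$
Represent a $\bZ G$-basis of $F'$ by maps $S^n\to W$, and attach free
$(n+1)$-cells along their equivariant extensions to obtain $X$. The boundary map
takes $H_{n+1}(X,W;\bZ)$ isomorphically onto $F'$. So $X$ is simply connected and
has the integral homology of $S^n$. By the theorems of Hurewicz and Whitehead,
$X\simeq S^n$.
\end{proof}

\begin{proof}[The proof of Theorem B]
By Lemma \ref{lem:top-homology} and Proposition \ref{prop:finiteness}, the
hypothesis of Lemma \ref{lem:realization} holds for some $r$.
\end{proof}

\section{The proof of Theorem A}
\label{sect:thmA}

Let $G=S_5$. We will construct a complex $Y$ that satisfies the conditions of
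Theorem B with $d=5$, and whose isotropy groups are cyclic $2$-groups. By an
\emph{antipodal circle} we mean the square $S^0*S^0$, with a group of order two
acting by the antipodal map.

\subsection{The singular set}
The group $S_3$ does not act freely on a circle, but it does act freely on a mod
$2$ homology circle. The example below is a covering space of the presentation
complex of the Baumslag-Solitar group $\la a,b\mid bab^{-1}=a^2\ra$.

\begin{lemma}\label{lem:torus}
There is a finite, connected, free $S_3$-CW complex $T$ of dimension $2$ with the
following property. For each subgroup of order two in $S_3$, some invariant
subcomplex $\Gamma\subset T$ is an antipodal circle with
$H_*(T,\Gamma;\bbF_2)=0$.
\end{lemma}

\begin{proof}
Regard $S^1$ as the unit circle in $\bC$, let $\omega$ be a primitive cube root of
unity, and put
$$T=\bigl(S^1\times[0,1]\times\{\pm1\}\bigr)\big/\,
(w,1,\epsilon)\sim(w^2,0,-\epsilon).$$
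The maps
$$a(w,s,\epsilon)=(\omega^{\epsilon}w,s,\epsilon),\qquad
b(w,s,\epsilon)=(w,s,-\epsilon)$$
respect the identifications, since $\omega^{2\epsilon}=\omega^{-\epsilon}$. They
satisfy $a^3=b^2=1$ and $bab=a^{-1}$, so they define an action of $S_3$. Every
point has a unique representative with $s<1$. The elements of order three change
its coordinate $w$, and the involutions change $\epsilon$, so the action is free.
The two circles $s=0$ and the six segments $w^3=1$ cut $T$ into six rectangles.
This gives an $S_3$-CW structure, in which we bisect the six segments.

The two segments $w=1$ form an antipodal circle $\Gamma$ for $\la b\ra$. If we
ignore the action, then $T$ is obtained from $\Gamma$ by attaching the two loops
$\alpha_\pm$ at $s=0$, and two $2$-cells with relative boundaries
$\alpha_+-2\alpha_-$ and $\alpha_--2\alpha_+$. Hence $H_*(T,\Gamma;\bbF_2)=0$. For
the other two subgroups of order two, use $a\Gamma$ and $a^2\Gamma$.
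\end{proof}

To each involution $t\in G$ we assign a cyclic group $K_t$, which is normal in
$C_G(t)$ and has $t$ as its only involution.
\begin{itemize}
\item If $t$ is a transposition, then $K_t=\la t\ra$, and $C_G(t)/K_t\cong S_3$.
\item If $t$ is a double transposition, then $K_t$ is the group of order four
containing the two square roots of $t$, and $C_G(t)/K_t$ has order two.
\end{itemize}
Let $z=(13)(24)$ and $u=(13)$. Let $C_G(z)$ act on the antipodal circle, and
$C_G(u)$ on $T$, through these quotients. Define
$$B=\bigl(G\times_{C_G(z)}(S^0*S^0)\bigr)\ \sqcup\ \bigl(G\times_{C_G(u)}T\bigr).$$
The components $B_t$ of $B$ are indexed by the involutions $t\in G$, with
$gB_t=B_{gtg^{-1}}$, and every point of $B_t$ has isotropy group $K_t$.

\subsection{The case $p=2$}
The dihedral group $P=C_G(z)=\la(1234),(13)\ra$ is a $2$-Sylow subgroup of $G$.
Since $K_t\cap P\neq 1$ exactly when $t\in P$, we have
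$$\Sing_P B=\bigsqcup_{t}B_t ,$$
where $t$ runs over the five involutions of $P$.

Let $P$ act on $S^2$ as the rotation group of a square prism, choose a $P$-CW
structure, and put $\Sigma=S^2*S^2\cong S^5$. The action on $\Sigma$ preserves
orientation. The five involutions are half-turns about distinct axes, so
$$\Sing_P\Sigma=\bigsqcup_t\Sigma^t,\qquad \Sigma^t=S^0*S^0 .$$

\begin{lemma}\label{lem:embedding}
There is a $P$-map $j\colon\Sing_P\Sigma\to\Sing_P B$ which is an isomorphism onto
a subcomplex and induces an isomorphism on $\bbF_2$-homology.
\end{lemma}

\begin{proof}
Let $t\in P$ be an involution. The components $\Sigma^t$ and $B_t$ both have
stabilizer $C_P(t)$ in $P$. The subgroup of rotations about the axis of $t$ is
$K_z$ if $t=z$, and $\la t\ra$ otherwise. In both cases it has index two in
$C_P(t)$. It also equals $K_t\cap P$, because the elements of order four in $P$
have square $z$. The other elements of $C_P(t)$ reverse the axis.

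Thus $\Sigma^t$ is an antipodal circle for $C_P(t)/(K_t\cap P)$, which is a
subgroup of order two in $C_G(t)/K_t$. The component $B_t$ contains an antipodal
circle for this subgroup, whose inclusion is an $\bbF_2$-homology isomorphism: it
is all of $B_t$ if $t$ is a double transposition, and it is given by Lemma
\ref{lem:torus} if $t$ is a transposition. Identify $\Sigma^t$ with this circle
for one $t$ in each $P$-conjugacy class, and extend by equivariance.
\end{proof}

Form $Y'$ by attaching $G\times_P\Sigma$ to $B$ along the cellular $G$-map
$$G\times_P\Sing_P\Sigma\to B,\qquad [g,s]\mapsto g\,j(s).$$
The action of $G$ on
$Y'\smallsetminus B=G\times_P(\Sigma\smallsetminus\Sing_P\Sigma)$ is free, so
$\Sing_PY'=\Sing_PB$. Since $j$ is injective, the map $s\mapsto[1,s]$ embeds
$\Sigma$ as a $P$-invariant subcomplex $\Sigma_2\subset Y'$. By Lemma
\ref{lem:embedding}, it satisfies condition (ii) of Theorem B.

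\subsection{The cases $p=3$ and $p=5$}
Let the Sylow subgroups $C_3$ and $C_5$ act on $S^5\subset\bC^3$ by multiplication
by roots of unity, freely and preserving orientation. Define
$$Y=Y'\ \sqcup\ (G\times_{C_3}S^5)\ \sqcup\ (G\times_{C_5}S^5),$$
and let $\Sigma_3$ and $\Sigma_5$ be the spheres over the identity cosets. The new
components are free, so the conditions at $p=2$ still hold. Each isotropy group of
$Y$ is trivial or one of the groups $K_t$. Hence, for $p=3$ and $p=5$, both sets
in condition (ii) are empty.

\begin{proof}[The proof of Theorem A]
Theorem B, applied to $Y$, gives a finite $G$-CW complex $X\simeq S^{6r-1}$ on
which $G$ acts freely outside $Y^{*r}$. A non-trivial subgroup that fixes a point
of $X$ therefore fixes a point of $Y$. So it is contained in some $K_t$, which is
cyclic of order two or four.
\end{proof}

\begin{remark}
The fixed set of a transposition in $X$ is $T^{*r}$, whose homology has
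$3$-torsion. In \cite{hpy} the non-empty fixed sets are integral homology spheres.
This is not part of Theorem A, but it can be arranged here too. Let
$T_0\simeq S^3$ be the finite, free, $3$-dimensional $S_3$-complex of Swan
\cite[Appendix]{swan-per}, and let $C_2\leq S_3$ act antipodally on
$S^3=(S^0)^{*4}$. By connectivity there are cellular $C_2$-maps
$S^3\to T_0\to S^3$. Their composite has odd degree by Borsuk's theorem, so the
first is an $\bbF_2$-homology isomorphism. Now replace the antipodal circle by
$S^3$, the complex $T$ by the mapping cylinder of $S_3\times_{C_2}S^3\to T_0$, the
sphere $\Sigma$ by $(S^2)^{*4}$, and $\bC^3$ by $\bC^6$. The same proof applies
with $d=11$, and each non-empty fixed set of a non-trivial subgroup is
$B_t^{*r}\simeq S^{4r-1}$ for some $t$.
\end{remark}

\section{The proof of Theorem C}
\label{sect:thmC}

To control the dimension, we replace Section \ref{sect:finiteness} by specific
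information about the class group. For a finite group $G$ and an integer $k$ prime
to $|G|$, the \emph{Swan module} $I_k$ is the ideal of $\bZ G$ generated by $k$
and $\nu_G=\sum_{g\in G}g$. It is projective \cite[\S 6]{swan-per}. Let
$\Sw(G)\subseteq\wK(\bZ G)$ be the subgroup generated by these modules. The
\emph{Artin exponent} $A(G)$ is the least positive integer $a$ for which $a$ times
the trivial character is an integral combination of characters induced from
rational representations of cyclic subgroups. We quote the following results.

\begin{enumerate}
\item[(a)] The group $\wK(\bZ S_5)$ has order two (see \cite{reiner-ullom} and
\cite[\S 50]{curtis-reiner}; this value is also used in the closing remark of
\cite{hpy}).
\item[(b)] For $H\leq G$, restriction maps $\Sw(G)$ onto $\Sw(H)$. If $4$ divides
$A(H)$ and the $2$-Sylow subgroups of $H$ are not dihedral, then $\Sw(H)$ has even
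order (Ullom \cite[\S 1]{ullom}).
\end{enumerate}
From now on $G=S_5$, and $H=C_5\rtimes C_4$ is the normalizer of a $5$-Sylow
subgroup.

\begin{lemma}\label{lem:absorb}
For every projective $\bZ S_5$-module $Q$, there are free modules $F$ and $F'$
with $\bZ\oplus Q\oplus F\cong\bZ\oplus F'$.
\end{lemma}

\begin{proof}
A character of $H$ induced from a rational representation of a cyclic subgroup
takes a value divisible by $4$ on the elements of order five. So $4$ divides
$A(H)$, and by (b) some Swan module $I_k$ over $\bZ G$ is not stably free. By (a),
$Q$ is stably isomorphic to $0$ or to $I_k$, and it suffices to treat $Q=I_k$. The
surjection
$$\bZ\oplus\bZ G\to I_k,\qquad (c,\lambda)\mapsto k\lambda-c\,\nu_G,$$
has kernel $\bZ\cdot(k,\nu_G)\cong\bZ$. It splits, so
$\bZ\oplus I_k\cong\bZ\oplus\bZ G$.
\end{proof}

\begin{proof}[The proof of Theorem C]
Let $Y$ be the complex of Section \ref{sect:thmA}, and $L$ the lattice associated
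to it in Section \ref{sect:thmB}. For every $l\geq 1$, Proposition
\ref{prop:transfer} applies with $e=4l$. By Lemma \ref{lem:absorb}, we may take
$r=4l$ in Lemma \ref{lem:realization}. This gives $X\simeq S^{24l-1}$ with the
required isotropy.

Conversely, let $X\simeq S^n$ be as in Theorem A. A Klein four-group in $A_5$ has
no fixed point in $X$. Its three involutions are conjugate in $G$, so their fixed
sets are $\bbF_2$-homology spheres of a common dimension $m\geq -1$. The Borel
formula \cite[Chap.~XIII, Theorem 2.3]{borel} then reads $n+1=3(m+1)$.

It remains to show that $8$ divides $n+1$. Let $\chi\colon G\to\{\pm1\}$ describe
the action on $\widetilde H_n(X;\bZ)$, and let $g=(123)(45)$. Neither $g$ nor
$g^2$ has a fixed point, so the Lefschetz numbers $1+(-1)^n\chi(g)$ and
$1+(-1)^n\chi(g^2)$ vanish. Hence $n$ is odd and $\chi(g)=1$. Since $g$ is an odd
permutation, $\chi$ is trivial.

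The isotropy groups have order prime to $5$, so
$H^*(EH\times_HX;\bbF_5)\cong H^*(X/H;\bbF_5)$ vanishes in high degrees. The Gysin
sequence of $EH\times_HX\to BH$ now gives
$$H^i(BH;\bbF_5)\cong H^{i+n+1}(BH;\bbF_5)\qquad\text{for large } i .$$
But $H^i(BH;\bbF_5)=H^i(BC_5;\bbF_5)^{C_4}$ is non-zero exactly when $i\equiv 0$
or $7\pmod 8$. Therefore $8$ divides $n+1$.
\end{proof}

\end{document}
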